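\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\To}{\longrightarrow}
\newcommand{\rr}{\Rightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}[1]{\langle #1\rangle}
\newcommand{\ab}[1]{\{#1\}}
\newcommand{\Top}{\mathbf{Top}^*}
\newcommand{\cross}{\mathbf{cross}}
\newcommand{\vc}{\mathbin{\Box}}
\newcommand{\Fib}{\operatorname{Fib}}

\begin{document}

\title[Secondary homotopy groups via the Hurewicz theorem]{Secondary homotopy groups via the relative Hurewicz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the secondary homotopy groups of Baues and Muro form a $2$-functor from pointed spaces to pointed groupoids, crossed modules, and reduced or stable quadratic modules. They are quotients of Whitehead's crossed module by a Hurewicz kernel. Their $2$-functor structure follows from homotopy invariance and is unique.
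\end{abstract}

\maketitle

\section*{Introduction}

The group $\pi_nX$ records whether a map $S^n\to X$ is null-homotopic. It forgets the null-homotopies, which are the material for Toda brackets. Baues and Muro \cite{BM} retain them in the secondary homotopy group
$$\pi_{n,*}X=(\pi_{n,1}X\stackrel{\partial}{\To}\pi_{n,0}X).$$
This object lies in the category $\cross(n)$ of pointed groupoids for $n=0$, crossed modules for $n=1$, reduced quadratic modules for $n=2$, and stable quadratic modules for $n\geq3$. For $n\geq1$ the cokernel of $\partial$ is $\pi_nX$ and its kernel is $\pi_{n+1}X$. The main theorem of \cite{BM} says that these objects form a $2$-functor
$$\pi_{n,*}\colon\Top\To\cross(n),\qquad n\geq0,$$
on the groupoid-enriched category of pointed spaces, maps and tracks; see \cite[4.11, 5.1, 7.3]{BM}.

The original proof develops a calculus of Hopf invariants for tracks, deduced from the theory in \cite[Chapter VI]{B}. It then checks the axioms for the objects and for the $2$-morphisms by pasting diagrams. We prove the same theorem, for the same objects and operations, by means of two observations.

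The first is that $\pi_{n,1}X$ is a second relative homotopy group divided by the image of the kernel of a relative Hurewicz homomorphism. The group structure and the crossed module axioms are therefore inherited, and the relative Hurewicz theorem explains why triple commutators are killed. The quadratic axioms come from one identity in a solid torus. No computation of $\pi_{n+1}(\vee S^n)$ or of $H_2(\Omega^{n-1}(\vee S^n))$ is needed.

The second is that the effect of a track need not be constructed. Weak equivalences in $\cross(n)$ are bijective on $2$-morphisms, and this forces a homotopy invariant functor to be a $2$-functor in exactly one way.

The theorem is proved in Sections \ref{s1}--\ref{s4}, as Theorems \ref{functor} and \ref{main}. In Section \ref{s5} we deduce the other principal result of \cite{BM}, the fiber sequence. The results of \cite{BM} on suspensions, $k$-invariants and two-stage spaces are separate statements and are not treated here.

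\subsection*{Relation to earlier work}

The definitions, including nil-tracks and the construction $r$ below, are those of \cite{BM}, but no result of that paper is used. Quadratic modules are due to Baues \cite{B}. Besides elementary homotopy theory, we rely on Whitehead's crossed module \cite{W} and on the relative Hurewicz theorem, both recalled below.

Several ingredients have precedents. Lifting a commutator by the $2$-cell of a product is the idea behind the braided crossed modules of Brown and Gilbert \cite{BG}, and Muro and Tonks \cite{MT} use such structures to attach stable quadratic modules to spectra. Weighting loops to obtain a strict unit is the device of Moore loops, as used by James \cite{J}. The splitting of a torus off an $H$-space is classical. So is the full faithfulness of weak equivalences of $2$-groups, see \cite[Lemma 3.2]{N}. Defining the image of a homotopy by lifting an identity $2$-cell along the projection of a cylinder is the method of Descotte, Dubuc and Szyld \cite{DDS} and of Dubuc and Girabel \cite{DG} for $2$-localizations. Section \ref{s4} gives a direct version of their argument for tracks. Our contribution is the description of $\pi_{n,*}X$ as a Hurewicz quotient and the resulting proof.

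\section{Tracks and relative homotopy groups}\label{s1}

Spaces are compactly generated and pointed. A \emph{track} $H\colon f\rr g$ between maps $X\to Y$ is a homotopy $IX=I_+\wedge X\to Y$ from $f$ to $g$, taken up to homotopy relative to the ends. We write $G\vc H$ for $H$ followed by $G$, $H^\boxminus$ for the inverse, and $0^\Box$ for a trivial track.

All groups are written additively, $[x,y]=-x-y+x+y$, and $\ab{x}$ is the class of $x$ in the abelianization. The free group and the free abelian group on a pointed set $E$ are $\gr{E}$ and $\Z[E]$; the base point is set equal to $0$. A loop and its homotopy class are denoted by the same letter.

\begin{defn}
A \emph{crossed module} $C$ is a homomorphism $\partial\colon C_1\to C_0$ with a right action of $C_0$ on the group $C_1$ such that
$$\partial(m^x)=-x+\partial m+x,\qquad m^{\partial m'}=-m'+m+m'.$$
Morphisms are pairs of homomorphisms preserving $\partial$ and the action. We put $h_0C=\operatorname{Coker}\partial$ and $h_1C=\operatorname{Ker}\partial$. A \emph{weak equivalence} is a morphism inducing isomorphisms on $h_0$ and $h_1$.
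\end{defn}

For a map $e\colon W\to Y$, let $\pi_2(e)$ be the set of homotopy classes of pairs $(f,F)$, where $f$ is a loop in $W$ and $F\colon D^2\to Y$ is a null-homotopy of $ef$. For an inclusion this is $\pi_2(Y,W)$. Pairs are added by concatenating the loops and their null-homotopies. A loop $x$ in $W$ sends $(f,F)$ to the loop $-x+f+x$, contracted by first applying $F$ and then cancelling $-x+x$. By Whitehead's theorem (\cite{W}, see also \cite[Chapter 2]{BHS}), the map $\partial(f,F)=f$ makes $\pi_2(e)\to\pi_1W$ a crossed module, and there is an exact sequence
\begin{equation}\label{les}
\pi_2W\To\pi_2Y\To\pi_2(e)\stackrel{\partial}{\To}\pi_1W\To\pi_1Y.
\end{equation}
Both are natural for commutative squares.

\begin{rem}\label{bd}
If $\pi_2Y=0$ then $\partial$ is injective, so an equation in $\pi_2(e)$ can be checked on boundaries.
\end{rem}

Let $V=S^1\vee S^1$, with $\pi_1V$ freely generated by $a,b$. The cylinder and the torus are each obtained from $V$ by attaching one $2$-cell. These cells define elements
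$$\rho\in\pi_2(IS^1,V),\quad\partial\rho=-a+b,\qquad\quad
\tau\in\pi_2(S^1\times S^1,V),\quad\partial\tau=[a,b].$$
Given loops $f,g$ in $W$ and a track $H\colon ef\rr eg$, put
$$r(H)=H_*\rho\in\pi_2(e),$$
the cylinder $H$ cut open along the base point. A trivial track factors through the pair $(S^1,S^1)$, so $r(0^\Box)=0$.

\begin{lem}\label{cut}
Suppose that $\pi_2W=0$, and let $f,g$ be loops in $W$.
\begin{enumerate}
\item $F\mapsto(f,F)$ is a bijection from tracks $ef\rr0$ to $\partial^{-1}(f)$.
\item $r$ is a bijection from tracks $ef\rr eg$ to $\partial^{-1}(-f+g)$.
\item $(g,G)=(f,G\vc H)+r(H)$ for all $H\colon ef\rr eg$ and $G\colon eg\rr0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Surjectivity follows from homotopy extension. A homotopy from $(f,F)$ to $(f,F')$ gives a track $L\colon f\rr f$ in $W$ with $F=F'\vc eL$. It is trivial since $\pi_1(\Omega W,f)\cong\pi_2W=0$.

(2) Restriction to the $2$-cell of $IS^1$ identifies tracks $ef\rr eg$ with tracks $e(-f+g)\rr0$. Now apply (1).

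(3) Attach a disc to the end $b$ of the cylinder. The result $P$ is contractible, and $H$ and $G$ define a map $P\to Y$. The two sides of (3) are images of elements of $\pi_2(P,V)$ with boundaries $b$ and $a+(-a+b)$. These elements agree by Remark \ref{bd}.
\end{proof}

\section{Nil-tracks and the Hurewicz homomorphism}\label{s2}

Fix $n\geq1$ and a pointed set $E$, and put
$$W=\vee_ES^1\;\subset\;J=\Omega^{n-1}\Sigma^{n-1}W.$$
Thus $\pi_1W=\gr{E}$ and $\pi_2W=0$. Let $R\subset\gr{E}$ be the trivial subgroup if $n=1$, and the third term $[[\gr{E},\gr{E}],\gr{E}]$ of the lower central series if $n\geq2$. Let $K$ be the kernel of the Hurewicz homomorphism
$$h\colon\pi_2(J,W)\To H_2(J,W).$$

\begin{defn}[{\cite[3.1]{BM}}]
Let $f,g$ be loops in $W$. A track $\Sigma^{n-1}f\rr\Sigma^{n-1}g$ is, by adjunction, a track $N\colon f\rr g$ in $J$. It is a \emph{nil-track} if it induces the zero homomorphism $H_2(IS^1,V)\to H_2(J,W)$.
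\end{defn}

The group $H_2(IS^1,V)$ is generated by the Hurewicz image of $\rho$. Hence
\begin{equation}\label{nil}
N\text{ is a nil-track}\iff r(N)\in K.
\end{equation}

We use the relative Hurewicz theorem in the following form \cite[Theorem 4.37]{H}. If $A\subset B$ are path connected and $\pi_1A\to\pi_1B$ is onto, then $\pi_2(B,A)\to H_2(B,A)$ is onto, and its kernel is the normal subgroup generated by the elements $-c+c^x$ with $c\in\pi_2(B,A)$ and $x\in\pi_1A$.

\begin{prop}\label{kernel}
The homomorphism $h$ is onto, $K$ is invariant under $\gr{E}$, and $\partial$ maps $K$ isomorphically onto $R$.
\end{prop}

\begin{proof}
For $n=1$ we have $J=W$ and there is nothing to prove. Let $n\geq2$. Then $J$ is path connected, and $\pi_1W\to\pi_1J=\pi_n(\vee_ES^n)=\Z[E]$ is the abelianization. So the Hurewicz theorem applies and gives the first two assertions. By \eqref{les} the image of $\partial$ is the commutator subgroup of $\gr{E}$. Since $\partial(-c+c^x)=[\partial c,x]$, we get $\partial K=R$.

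The kernel of $\partial$ is $\pi_2J$, and $H_2J\to H_2(J,W)$ is injective because $H_2W=0$. It remains to show that $\pi_2J\to H_2J$ is injective. Each element of $\pi_2J$ comes from a finite subset of $E$, and the corresponding subspace of $J$ is a retract. We may therefore assume that $E$ is finite. Multiplying the circles of $W$ in the loop space $J$ gives a map $T\to J$ from a torus which is an isomorphism on $\pi_1$. If $\tilde J\to J$ is the simply connected cover, the product map $T\times\tilde J\to J$ is an isomorphism on all homotopy groups, and hence on homology. Thus $\pi_2J=H_2\tilde J$ is a direct summand of $H_2(T\times\tilde J)=H_2J$.
\end{proof}

By \eqref{nil} and Lemma \ref{cut}(2), it follows that a nil-track $f\rr g$ exists exactly when $-f+g\in R$, and that it is then unique.

\section{The structure of secondary homotopy groups}\label{s3}

Let $X$ be a space and $n\geq1$. We apply Section \ref{s2} to the pointed set $E=\Omega^nX$ of all maps $S^n\to X$. Let $ev\colon\Sigma^{n-1}W=\vee_ES^n\to X$ be the evaluation, and put
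$$Y=\Omega^{n-1}X,\qquad u=\Omega^{n-1}ev\colon J\to Y,\qquad e=u|_W\colon W\to Y.$$
These data are strictly functorial in $X$. By adjunction, tracks $ev\,\Sigma^{n-1}f\rr0$ in $X$ are tracks $ef\rr0$ in $Y$. We identify $\pi_{n+1}X$ with the group of tracks $0\rr0$ between maps $S^n\to X$, and so with $\pi_2Y$.

\begin{defn}[{\cite[4.1]{BM}}]\label{def}
Put $\pi_{n,0}X=\gr{E}/R$. The set $\pi_{n,1}X$ consists of classes $[f,F]$, where $f$ is a loop in $W$ and $F\colon ef\rr0$ is a track. Here $[f,F]=[g,G]$ if there is a nil-track $N\colon f\rr g$ with $F=G\vc uN$. The map $\partial$ sends $[f,F]$ to the class of $f$. For $n=0$, $\pi_{0,*}X$ is the fundamental groupoid of $X$, pointed by the base point.
\end{defn}

\begin{prop}\label{quot}
For $n\geq1$ we have $\pi_{n,1}X=\pi_2(e)/u_*K$. With the induced sum and action, $\pi_{n,*}X$ is a crossed module depending functorially on $X$. There is a natural exact sequence
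\begin{equation}\label{exact}
0\To\pi_{n+1}X\stackrel{\iota}{\To}\pi_{n,1}X\stackrel{\partial}{\To}\pi_{n,0}X\stackrel{q}{\To}\pi_nX\To0,
\end{equation}
where $\iota(y)=[0,y]$ and $q$ sends a generator to its homotopy class.
\end{prop}

\begin{proof}
The subgroup $u_*K\subset\pi_2(e)$ is invariant under $\gr{E}$. It is therefore normal, by the second crossed module axiom.

If $F=G\vc uN$ for a nil-track $N$, then $(g,G)=(f,F)+u_*r(N)$ by Lemma \ref{cut}(3), and $r(N)\in K$. Conversely, suppose that $(g,G)=(f,F)+u_*k$ with $k\in K$. Then $\partial k=-f+g$, so $k=r(N)$ for a nil-track $N\colon f\rr g$, by Lemma \ref{cut}(2) and \eqref{nil}. Lemma \ref{cut}(3) gives $(f,F)=(f,G\vc uN)$, and Lemma \ref{cut}(1) gives $F=G\vc uN$. So the relation in Definition \ref{def} is congruence modulo $u_*K$.

By Proposition \ref{kernel}, $\partial$ maps $u_*K$ isomorphically onto $R$. Hence $R$ acts on $\pi_2(e)$ by conjugation with elements of $u_*K$, and acts trivially on the quotient. Thus $\pi_2(e)/u_*K\to\gr{E}/R$ is a crossed module. For the same reason it has the same kernel and cokernel as $\pi_2(e)\to\gr{E}$. By \eqref{les} these are $\pi_2Y=\pi_{n+1}X$ and $\pi_1Y=\pi_nX$, since $\pi_2W=0$ and every loop in $Y$ comes from $W$. All constructions are natural in $X$.
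\end{proof}

The sum, and for $n=1$ the action, are given on representatives by the formulas of Section \ref{s1}, which are those of \cite[4.4, 4.6]{BM}.

\begin{defn}\label{qm}
A \emph{reduced quadratic module} is a pair of homomorphisms
$$(C_0)_{ab}\otimes(C_0)_{ab}\stackrel{\omega}{\To}C_1\stackrel{\partial}{\To}C_0$$
such that, for $x,y\in C_0$ and $m,m'\in C_1$,
\begin{enumerate}
\item $\partial\omega(\ab{x}\otimes\ab{y})=[x,y]$,
\item $\omega(\ab{\partial m}\otimes\ab{\partial m'})=[m,m']$,
\item $\omega(\ab{\partial m}\otimes\ab{x}+\ab{x}\otimes\ab{\partial m})=0$.
\end{enumerate}
It is \emph{stable} if moreover
\begin{enumerate}\setcounter{enumi}{3}
\item $\omega(\ab{x}\otimes\ab{y}+\ab{y}\otimes\ab{x})=0$.
\end{enumerate}
Morphisms are pairs of homomorphisms preserving $\partial$ and $\omega$.
\end{defn}

By (1) and (2) the image of $\omega$ is central. It follows at once that
\begin{equation}\label{action}
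m^x=m+\omega(\ab{\partial m}\otimes\ab{x})
\end{equation}
makes $C$ a crossed module. Weak equivalences of quadratic modules are those of the underlying crossed modules.

Now let $n\geq2$, so that $(\pi_{n,0}X)_{ab}=\Z[E]=H_1J$. We normalize the sign of the Hurewicz homomorphism so that it sends $\tau$ to the cross product $a\times b$. Using the Pontrjagin product, define the natural homomorphism
\begin{equation}\label{omega}
\omega\colon H_1J\otimes H_1J\To H_2J\To H_2(J,W)\cong\pi_2(J,W)/K\stackrel{u_*}{\To}\pi_{n,1}X.
\end{equation}
This is the map of \cite[(4.8)]{BM}. There $\omega(\ab{x}\otimes\ab{y})$ is the image under $u$ of a null-homotopy $B$ of the loop $[x,y]$ in $J$ whose Hopf invariant $hr(B)$ is minus the Pontrjagin product of $\ab{x}$ and $\ab{y}$. The signs agree because $([x,y],B)=-r(B)$, by Lemma \ref{cut}(3).

\begin{thm}\label{functor}
For every $n\geq0$, $\pi_{n,*}$ is a functor $\Top\to\cross(n)$. For $n\geq2$ the action \eqref{action} is the action of Proposition \ref{quot}.
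\end{thm}

\begin{proof}
The case $n=0$ is classical, and $n=1$ is Proposition \ref{quot}. Let $n\geq2$, so that $u$ is a loop map. We must verify the axioms for \eqref{omega}.

We first arrange a product with a strict unit. Let each of $A,B$ be $D^2$ or its boundary $S^1$, and let $|s|$ be the distance from a point $s$ to the base point. For maps $\alpha\colon A\to\Omega Z$ and $\beta\colon B\to\Omega Z$, let $(\alpha*\beta)(s,t)$ be the loop which traverses $\alpha(s)$ and then $\beta(t)$, dividing the time in the ratio $|s|:|t|$. At $(*,*)$ take the constant loop. This is continuous on $A\times B$, since $\alpha(s)$ and $\beta(t)$ tend to the constant loop as $|s|$ and $|t|$ tend to $0$. It restricts to $(\alpha,\beta)$ on $A\vee B$, and it commutes with loop maps and with restriction from $D^2$ to $S^1$. Deforming the ratio to $1:1$ gives a homotopy to the usual product.

For loops $x,y$ in $W$ we obtain $x*y\colon(S^1\times S^1,V)\to(J,W)$. The Hurewicz image of $(x*y)_*\tau$ is the Pontrjagin product of $\ab{x}$ and $\ab{y}$. Therefore
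$$\omega(\ab{x}\otimes\ab{y})\text{ is the class of }(ex*ey)_*\tau\in\pi_2(e).$$
Its boundary is $[x,y]$, which proves (1).

Let $m=[f,F]$. The map $ef*ex$ extends over the solid torus as $F*ex\colon D^2\times S^1\to Y$. Let $d\in\pi_2(D^2\times S^1,V)$ be the disc $D^2\times *$, with $\partial d=a$. In this group $\tau=-d+d^b$ by Remark \ref{bd}, since both sides have boundary $[a,b]$. Likewise, in $\pi_2(S^1\times D^2,V)$ the disc $d'$ with $\partial d'=b$ satisfies $\tau=-(d')^a+d'$. Applying $F*ex$ and $ex*F$ gives
$$\omega(\ab{\partial m}\otimes\ab{x})=-m+m^x,\qquad
\omega(\ab{x}\otimes\ab{\partial m})=-m^x+m.$$
The first equation is \eqref{action}, and for $x=\partial m'$ it is (2). The sum of the two equations is (3).

Finally, for $n\geq3$ the space $J$ is a double loop space. Its Pontrjagin product is then graded commutative, which proves (4).
\end{proof}

\section{The $2$-functor structure}\label{s4}

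\begin{defn}\label{two}
Let $f,g\colon C\to D$ be morphisms of crossed modules. A \emph{$2$-morphism} $\alpha\colon f\rr g$ is a function $\alpha\colon C_0\to D_1$ such that, for $x,y\in C_0$ and $m\in C_1$,
\begin{enumerate}
\item $\alpha(x+y)=\alpha(x)^{f_0y}+\alpha(y)$,
\item $g_0x=f_0x+\partial\alpha(x)$,
\item $g_1m=f_1m+\alpha(\partial m)$.
\end{enumerate}
The $2$-morphisms of quadratic modules are those of the underlying crossed modules. Those of pointed groupoids are the natural transformations.
\end{defn}

Vertical composition is $(\beta\vc\alpha)(x)=\alpha(x)+\beta(x)$, and composition with a morphism is composition of functions. A crossed module is a groupoid internal to groups, whose arrows $(x,m)\colon x\to x+\partial m$ form the group $C_0\ltimes C_1$ \cite{BS}. Conditions (1)--(3) say that $x\mapsto(f_0x,\alpha(x))$ is an internal natural transformation. So $\cross(n)$ is a groupoid-enriched category.

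\begin{thm}\label{main}
For every $n\geq0$ the functor $\pi_{n,*}\colon\Top\to\cross(n)$ extends to a $2$-functor in exactly one way. If $n\geq1$ and $x\in\pi_{n,0}X$ is represented by a loop $\tilde x$ in $W$, a track $H$ between maps $X\to X'$ induces the $2$-morphism
\begin{equation}\label{formula}
H_*(x)=r(H\,ev\,\Sigma^{n-1}\tilde x)\in\pi_{n,1}X'.
\end{equation}
\end{thm}

In \eqref{formula} the track is regarded, by adjunction, as a track in $\Omega^{n-1}X'$. This formula is the definition of $H_*$ in \cite[\S7]{BM}. The proof needs one algebraic fact.

\begin{lem}\label{ff}
Let $w\colon D\to D'$ be a weak equivalence in $\cross(n)$, that is, an equivalence of groupoids if $n=0$. For any $f,g\colon C\to D$, the map $\alpha\mapsto w\alpha$ is a bijection from $2$-morphisms $f\rr g$ to $2$-morphisms $wf\rr wg$.
\end{lem}

\begin{proof}
For $n=0$ this holds because $w$ is fully faithful. For $n\geq1$ we claim that
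\begin{equation}\label{pull}
(\partial,w_1)\colon D_1\To\{(x,m')\in D_0\times D_1'\;;\;w_0x=\partial m'\}
\end{equation}
is an isomorphism. It is injective because $h_1w$ is. Given $(x,m')$, injectivity of $h_0w$ gives $m$ with $\partial m=x$. Surjectivity of $h_1w$ gives $k\in h_1D$ with $w_1k=-w_1m+m'$. Then $m+k$ is a preimage of $(x,m')$.

Given $\beta\colon wf\rr wg$, there is thus a unique function $\alpha$ with
$$\partial\alpha(x)=-f_0x+g_0x,\qquad w_1\alpha(x)=\beta(x).$$
Equations (1) and (3) of Definition \ref{two} hold after applying $\partial$, by the first formula, and after applying $w_1$, by the second. So they hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $f_*$ for $\pi_{n,*}f$. Let $P$ be an interval or a disc, and let $p\colon P_+\wedge X\to X$ be the projection. Each $s\in P$ gives a section $i_s$ of $p$. Since $p$ is a homotopy equivalence, $p_*$ is a weak equivalence; for $n\geq1$ this is by \eqref{exact}. By Lemma \ref{ff} there is a unique $2$-morphism
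$$\theta_{s,t}\colon(i_s)_*\rr(i_t)_*\qquad\text{with}\qquad p_*\theta_{s,t}=0^\Box.$$
For any maps $\gamma\colon P\to P'$ and $k\colon X\to X'$ we have
\begin{equation}\label{theta}
\theta_{t,v}\vc\theta_{s,t}=\theta_{s,v},\qquad
(\gamma_+\wedge k)_*\theta_{s,t}=\theta_{\gamma s,\gamma t}\,k_*,
\end{equation}
because $p_*$ takes both sides of each equation to a trivial $2$-morphism.

For a homotopy $H\colon IX\to X'$ define
$$\Theta(H)=(\pi_{n,*}H)\,\theta_{0,1},$$
where $\pi_{n,*}H$ is the morphism induced by $H$ as a map. If $H$ is the restriction of a map $G\colon P_+\wedge X\to X'$ along a path from $s$ to $t$, then \eqref{theta} gives
$$\Theta(H)=G_*\theta_{s,t}.$$
Two representatives of one track are the restrictions of a map on $D^2_+\wedge X$ to the two semicircles, so $\Theta(H)$ depends only on the track. Taking $P=[0,2]$ shows, with the first equation in \eqref{theta}, that $\Theta$ preserves vertical composition. Moreover $\Theta(fp)=0^\Box$ and $\Theta(lH)=l_*\Theta(H)$ by definition, and $\Theta(Hk)=\Theta(H)k_*$ by the second equation in \eqref{theta}. Hence $H_*=\Theta(H)$ defines a $2$-functor.

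Let $U\colon i_0\rr i_1$ be the track represented by the identity of $IX$. Since $pU$ is trivial, any extension of $\pi_{n,*}$ to a $2$-functor sends $U$ to $\theta_{0,1}$. Every track is the composite of $U$ with a map, so the extension is unique.

Both sides of \eqref{formula} are natural in the target of $H$, so it suffices to take $H=U$. Both then have boundary $-(i_0)_*x+(i_1)_*x$ and are sent to $0$ by $p_*$. They agree by \eqref{pull}.
\end{proof}

\section{Fibers and loop spaces}\label{s5}

Let $n\geq1$. The \emph{fiber} of a morphism $\varphi\colon C\to D$ in $\cross(n)$ is
$$\Fib(\varphi)=\bigl(C_1\xrightarrow{(\partial,\varphi_1)}\{(x,m')\in C_0\times D_1\;;\;\varphi_0x=\partial m'\}\bigr),$$
with the action, or $\omega$, pulled back along $(x,m')\mapsto x$; see \cite[5.2]{BM}. The axioms are inherited from $C$, except for the $D_1$-coordinate of the first axiom, which follows from the second axiom in $D$. With $\delta(m')=(0,m')$, the sequence
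\begin{equation}\label{six}
0\to h_1\Fib(\varphi)\to h_1C\to h_1D\stackrel{\delta}{\to}h_0\Fib(\varphi)\to h_0C\to h_0D
\end{equation}
is exact. Indeed, $h_1\Fib(\varphi)$ is the kernel of $h_1\varphi$. The pair $(0,m')$ is a boundary exactly when $m'\in\varphi_1h_1C$. A pair $(\partial m,m')$ is congruent to $(0,-\varphi_1m+m')$. Finally, $x$ occurs in a pair exactly when $\varphi_0x$ is a boundary.

\begin{thm}
Let $f\colon X\to X'$ have homotopy fiber $F_f$, and let $n\geq1$. There is a natural morphism $\xi\colon\pi_{n,*}F_f\to\Fib(f_*)$ in $\cross(n)$ which maps the homotopy sequence
$$\pi_{n+1}F_f\to\pi_{n+1}X\to\pi_{n+1}X'\to\pi_nF_f\to\pi_nX\to\pi_nX'$$
to \eqref{six}. It induces an isomorphism $\pi_nF_f\cong h_0\Fib(f_*)$ and an exact sequence
$$\pi_{n+2}X'\To\pi_{n+1}F_f\To h_1\Fib(f_*)\To0.$$
\end{thm}

\begin{proof}
Let $k\colon F_f\to X$ be the projection and $L\colon fk\rr0$ the canonical track. Since $\pi_{n,*}(*)=0$, Theorem \ref{main} gives $\alpha=(L^\boxminus)_*\colon0\rr f_*k_*$. By Definition \ref{two}, $\alpha$ is a homomorphism, and $\partial\alpha$ and $\alpha\partial$ are the two components of $f_*k_*$. So $\xi_1=k_*$ and $\xi_0=(k_*,\alpha)$ define a natural morphism lifting $k_*$.

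Only the square containing $\delta$ needs checking. The connecting map sends a track $y\colon0\rr0$ in $\pi_{n+1}X'$ to a map $z\colon S^n\to F_f$ with $kz=0$ and $Lz=y$. By \eqref{formula} and Lemma \ref{cut}(3),
$$\xi_0(z)=(0,r(y^\boxminus))=(0,\iota y)=\delta(\iota y).$$
The five lemma now shows that $h_0\xi$ is an isomorphism. The last assertion holds because $h_1\Fib(f_*)$ is the kernel of $\pi_{n+1}f$ and $h_1\xi$ is induced by $k$.
\end{proof}

\begin{rem}
The loop operator of \cite[\S6]{BM} can also be read off from Proposition \ref{quot}. For $n\geq1$, both $\pi_{n,*}\Omega X$ and $\pi_{n+1,*}X$ are quotients of the crossed module of $e\colon W\to\Omega^nX$, where $E=\Omega^{n+1}X$. The suspension map $\Omega^{n-1}\Sigma^{n-1}W\to\Omega^n\Sigma^nW$ is the identity on $W$, commutes with the maps to $\Omega^nX$, and is a loop map if $n\geq2$. It therefore respects the Hurewicz kernels and, for $n\geq2$, the maps $\omega$. So the identity of $\pi_2(e)$ induces a natural morphism $\pi_{n,*}\Omega X\to\pi_{n+1,*}X$ in $\cross(n)$. Neither quotient changes the kernel or cokernel of $\partial$, so this is a weak equivalence. For $n\geq2$ it is the identity in degree $0$, and hence an isomorphism.
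\end{rem}

\end{document}
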